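\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\DeclareMathOperator*{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbf{Pr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Pro}{\textsc{Pro}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Rel}{\textsc{Rel}}
\newcommand{\Early}{\textsc{ProEarly}}
\newcommand{\Late}{\textsc{ProLate}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Sell Early: The Price of Uncertain Supply\\ in Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller offers $m$ distinct perishable items to a stream of i.i.d.\ buyers. Each item disappears after an independent random \emph{horizon} with known distribution. The benchmark is a prophet who knows all horizons and valuations. Alijani, Banerjee, Gollapudi, Munagala and Wang obtained a constant competitive ratio when the items are interchangeable, each buyer wants one item, and the horizons have monotone hazard rate (MHR). They asked about combinatorial settings, and about items that arrive over time.

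For buyers with XOS valuations, we determine the optimal competitive ratio up to a universal constant, for \emph{every} horizon distribution $H$ and \emph{every} $m$. It lies between $\kappa_m(H)/8$ and $16\kappa_m(H)$ for an explicit quantity $\kappa_m(H)$. The upper bound uses anonymous item prices and allows each item its own horizon distribution. In particular, MHR horizons admit ratio $32/3$, and arbitrary horizons of length at most $n$ admit the tight ratio $O(\log n/\log\log n)$. A ratio independent of $m$ is possible exactly when $\E[1/S(h/C)]$ is finite for some $C$, where $S$ is the survival function of the horizon $h$. For identically distributed horizons, the same criterion holds for subadditive buyers.

We also allow items to be released over time. With unit-demand buyers and MHR horizons, a constant ratio remains possible even if the release times are adversarial and unknown. With XOS buyers it becomes impossible, even if the release times are known and the horizons are geometric.
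\end{abstract}

\section{Introduction}
\noindent Prophet inequalities compare an online seller with one who can see the future. For a single item, a posted price recovers half of the optimal welfare~\cite{KS,SC}. The same is true for many distinct items when buyers have XOS valuations, a class that contains all submodular functions~\cite{FGL,DFKL}. These results assume that an unsold item stays on the shelf.

In many markets it does not. A driver logs off, a listing is withdrawn, or stock spoils. Alijani et al.~\cite{ABGMW} modeled this by giving each item a random horizon. For identical items, i.i.d.\ unit-demand buyers and MHR horizons, they gave a $52.5$-competitive policy. They also showed that some horizon distributions admit no constant ratio. Later work found larger classes of distributions that are good for one item~\cite{GMS}.

Two basic questions remain. Can random horizons be handled when the items differ and buyers want bundles? And which property of a horizon distribution governs the competitive ratio? We answer both with one policy and a lower bound that matches it for each distribution separately.

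\subsection{Model}
\noindent There are $m$ items. Item $i$ has a horizon $h_i\in\{1,2,\ldots\}$ drawn from a known distribution $H_i$, and it is \emph{present} at time $t$ if $t\le h_i$. The horizons are independent. We write $A_t$ for the set of items present at time $t$, whether or not they have been sold. Let
\[
f_i(n)=\Pr[h_i=n],\qquad S_i(x)=\Pr[h_i\ge x]\quad\text{for real }x>0 .
\]
Thus $S_i(x)=S_i(\lceil x\rceil)$. The distribution is \emph{MHR} if $f_i(n)/S_i(n)$ is nondecreasing on $\{n:S_i(n)>0\}$.

At each time $t=1,2,\ldots$ one buyer arrives, with a monotone valuation $v_t:2^{[m]}\to\mathbb R_{\ge0}$ satisfying $v_t(\varnothing)=0$. The valuations are drawn i.i.d.\ from a known distribution $V$, independently of the horizons. We take $V$ to have finite support; no bound depends on its size. A valuation is
\begin{itemize}[nosep]
\item \emph{unit-demand} if $v(B)=\max_{i\in B}v(\{i\})$;
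\item \emph{XOS} if it is a maximum of nonnegative additive functions;
\item \emph{subadditive} if $v(B\cup B')\le v(B)+v(B')$ for all $B,B'$.
\end{itemize}
Each class is contained in the next.

An online policy irrevocably gives each buyer a set of present, unsold items. It learns a horizon only when the item departs. An \emph{item pricing} policy posts prices before seeing the buyer, who takes a bundle of maximum utility; the seller may break ties at random. Let $\Alg$ be the expected welfare of the policy, and let $\Pro$ be the expected welfare of the best allocation in hindsight. The policy is \emph{$\alpha$-competitive} if $\Pro\le\alpha\cdot\Alg$.

\subsection{Main Result: The Price of Uncertain Supply}
\noindent The competitive ratio is governed by how much earlier than the prophet the seller has to sell.

\begin{definition}\label{def:kappa}
\rm Let $H$ be a horizon distribution with survival function $S$, and let $m\ge1$. Define the \emph{clock}
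\[
I(x)=\int_0^x\min\{1,mS(y)\}\,dy .
\]
For $C\ge1$ and an integer $n$ with $S(n)>0$, let $\sigma_C(n)\in(0,n]$ be the point where $I(\sigma_C(n))=I(n)/C$. The \emph{speed-up} of $H$ is
\[
\kappa_m(H)=\inf\{C\ge1: K_m(C)\le C\},\qquad\text{where}\quad K_m(C)=\E_{h\sim H}\left[\frac1{S(\sigma_C(h))}\right].
\]
We define $K_\infty$ and $\kappa_\infty$ in the same way with $\sigma_C(n)=n/C$. The infimum of the empty set is $\infty$.
\end{definition}

Up to a constant factor, the clock is the expected time during which some item is present. The condition $K_m(C)\le C$ has the following informal meaning. Suppose the seller imitates the prophet at $C$ times the speed. She then sees $C$ times fewer buyers and makes $C$ times fewer sales. A sale at time $x$ uses $1/S(x)$ units of initial stock on average. The condition says that her stock suffices.

\begin{theorem}\label{thm:main}
For i.i.d.\ XOS buyers and $m$ items with independent, possibly non-identical horizon distributions, there is an item pricing policy with competitive ratio at most $16\max_i\kappa_m(H_i)$. There is also one with ratio at most $\frac{16}{3}\max_i\kappa_\infty(H_i)$.
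\end{theorem}

Theorem~\ref{thm:lb} below gives a lower bound of $\kappa_m(H)/8$ for every $H$ and $m$. So for any family of horizon distributions, the optimal ratio is within a universal constant factor of the supremum of $\kappa_m$ over the family. Evaluating $\kappa_m$ gives the following; see Appendix~\ref{app:cor}.

\begin{corollary}\label{cor}
Consider i.i.d.\ XOS buyers.
\begin{enumerate}[label=(\alph*),nosep]
\item If all horizons are MHR, there is a $32/3$-competitive item pricing policy.
\item If all horizons have distribution $H$, a ratio independent of $m$ is possible if and only if $\E[1/S(h/C)]<\infty$ for some $C\ge1$. This holds for all lognormal and Weibull horizons (rounded up), including those with decreasing hazard rate.
\item If all horizons are at most $n$ and have mean at most $\mu$, there is a policy with ratio $O(\log N/\log\log N)$, where $N=\min\{n,m\mu\}$.
\item If $S_i(n)=n^{-\beta}$ for all $i$ and a fixed $\beta>1$, the optimal ratio is $\Theta\big((\log m)^{1/(1+\beta)}\big)$ as $m\to\infty$.
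\end{enumerate}
\end{corollary}

Part (c) matches the $\Omega(\log n/\log\log n)$ lower bound of~\cite{ABGMW}. Part (d) shows that a distribution can be harmless for one item and still admit no constant ratio for many.

The policy extends to markets in which supply arrives over time. Say that item $i$ has \emph{release time} $a_i\in\{0,1,\ldots\}$ if it is present exactly when $a_i<t\le a_i+h_i$. Release times may be adversarial or random, but are independent of the horizons and valuations.

\begin{theorem}\label{thm:release}
Suppose that buyers are i.i.d.\ and unit-demand, and that $\kappa_\infty(H_i)\le C$ for all $i$. There is a $\frac{64}{3}C$-competitive item pricing policy for arbitrary release times. It uses no information about items that have not been released. For MHR horizons one can take $C=2$.
\end{theorem}

Returning to items that are all present at the start, we can also go beyond XOS.

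\begin{theorem}\label{thm:sub}
For i.i.d.\ subadditive buyers and $m$ items whose horizons are i.i.d.\ from $H$, there is an $O(\kappa_m(H)^2)$-competitive online policy.
\end{theorem}

Hence the criterion in Corollary~\ref{cor}(b) also holds for subadditive buyers.

\subsection{Lower Bounds}
\noindent Our first lower bound applies to each horizon distribution individually and needs only identical items.

\begin{theorem}\label{thm:lb}
Fix $m\ge1$, a horizon distribution $H$, and $1\le C<\kappa_m(H)$. There is an instance with $m$ identical items, horizons i.i.d.\ from $H$, and i.i.d.\ submodular buyers on which every online policy has $\Pro\ge\frac C8\cdot\Alg$. This holds even if the policy knows all valuations in advance. It also holds with unit-demand buyers after every horizon is multiplied by $m$, which leaves $\kappa_m$ unchanged.
\end{theorem}

For $m=1$, Theorems~\ref{thm:main} and~\ref{thm:lb} determine the ratio of the i.i.d.\ prophet inequality with random horizon, up to a constant, for every horizon distribution. Our second lower bound shows that release times and XOS buyers cannot be combined.

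\begin{theorem}\label{thm:lbrelease}
With release times and XOS buyers, every online policy has competitive ratio $\Omega(\log m/\log\log m)$. This holds even if the release times are known, the horizons are geometric, and all buyers have the same known valuation.
\end{theorem}

\subsection{Technical Highlights}
\noindent Alijani et al.~\cite{ABGMW} balance the total rate of sales against the total rate of departures. We apply their balancing idea to each item separately.

\begin{quote}
{\bf Capped Pricing.} Give each item a schedule of per-step sale probabilities, computed from its horizon distribution. At each step, post prices that clear the market for one random buyer against these caps.
\end{quote}

The difficulty with distinct items is correlation. The demand for an item depends on which other items have survived, and so does the event that the item was sold earlier. The usual analysis for XOS buyers needs these to be independent. Fixed caps avoid the problem: they bound the probability that an item is sold, conditional on all horizons. What has to be proved is that such rigid caps lose little.

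\paragraph{Splitting Bundles by Departure Time.} We split each of the prophet's bundles according to the time scale $2^k$ at which its items depart. A buyer may then be counted once for every scale. We can afford this because the number of buyers doubles from one scale to the next. Each scale gets its own earlier window of time. Averaging the dual prices of the capped program over that window gives an upper bound on the prophet.

\paragraph{Slowing the Clock.} With finitely many items, the shelf is usually empty far in the tail of the distribution. Time spent there should count for less, which is why $I$ replaces real time. We schedule tail horizons into disjoint windows of this clock, earliest deadline first.

\paragraph{Lower Bounds from the Cost of Stock.} No policy can avoid the cost $1/S(x)$ of a sale at time $x$. We build a value distribution directly from this cost. The prophet can sell an item with horizon $h$ for about $1/S(\sigma_C(h))$. For an online seller such buyers are worthwhile only during a $1/C$ fraction of the clock.

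\subsection{Related Work}
\noindent For items that never depart, Feldman, Gravin and Lucier~\cite{FGL} gave $2$-competitive item prices for XOS buyers, and D\"utting et al.~\cite{DFKL} developed a general framework. We use their decomposition of welfare into prices and utilities. Limiting the probability with which a single buyer receives each item is the idea behind Alaei's ex-ante relaxation~\cite{Alaei}. Correa and Cristi~\cite{CC} proved the first constant ratio for subadditive buyers, and Kroll et al.~\cite{KMRS} improved it to $4+\varepsilon$.

Hajiaghayi, Kleinberg and Sandholm~\cite{HKS} studied prophet inequalities with an uncertain number of buyers. The closest work to ours is that of Alijani et al.~\cite{ABGMW}. Besides the results above, they proved a tight ratio of $2-1/\mu$ for one item with an MHR horizon of mean $\mu$. Giambartolomei, Mallmann-Trenn and Saona~\cite{GMS} extended that bound to larger classes of distributions, and found horizons for which one threshold is not enough. Loiseau et al.~\cite{LMPPV} computed exact single-threshold ratios for classes of horizons. These two papers concern one item and do not determine the ratio for a general horizon distribution. Balseiro, Kroer and Kumar~\cite{BKK} use target consumption sequences, which resemble our caps, for resource allocation with a single unknown horizon.

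In the stationary prophet inequality problem~\cite{KSSW,PW,AAPS}, goods arrive at constant rates and perish at exponential times, and performance is a long-run average. Theorem~\ref{thm:release} assumes no stationarity of supply.

\section{Prophet Inequality for XOS Buyers with Arbitrary Horizons}\label{sec:main}
\noindent This section proves Theorem~\ref{thm:main}. We define the caps in Section~\ref{sec:windows}. In Section~\ref{sec:alg} we show that the policy earns $3/4$ of a relaxation $\Rel$. We then split the prophet's welfare into two parts and bound each by a multiple of $\Rel$.

\begin{lemma}[Proved in Appendix~\ref{app:basic}]\label{lem:basic}
For $m\le\infty$, the function $K_m$ is nonincreasing, and $K_m(C)\le C$ for every finite $C\ge\kappa_m(H)$. Moreover, $\sup_{m<\infty}\kappa_m(H)=\kappa_\infty(H)$.
\end{lemma}

Fix a finite $C\ge\max_i\kappa_m(H_i)$, and write $I_i$ and $\sigma_i$ for the functions $I$ and $\sigma_C$ of $H_i$. By Lemma~\ref{lem:basic},
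\begin{equation}\label{eq:K}
\E\big[1/S_i(\sigma_i(h_i))\big]\le C\qquad\text{for every }i .
\end{equation}

\subsection{Splitting Time into Windows}\label{sec:windows}
\noindent Let $n_i=\max\{n: mS_i(n)\ge1\}$. We call item $i$ \emph{early} if $h_i\le n_i$ and \emph{late} otherwise. On $[0,n_i]$ we have $I_i(x)=x$, so $\sigma_i(n)=n/C$ for $n\le n_i$. We treat time as continuous, with buyer $t$ occupying the interval $(t-1,t]$.

\paragraph{Early windows.} For $k\ge0$, let $D_k$ be the set of early items with $2^{k-1}<h_i\le2^k$, and let $\pi_{ik}=\Pr[i\in D_k]$. The window of $D_k$ is
\[
J_k=\big(2^{k-2}/C,\ 2^{k-1}/C\big],\qquad |J_k|=2^k/(4C).
\]
These windows are disjoint. If $i\in D_k$ and $x\in J_k$, then $x<h_i/C$, and so $i\in A_{\lceil x\rceil}$. Define
\[
\gamma_i^{\rm E}(x)=\frac{\pi_{ik}}{2^kS_i(x)}\qquad\text{if }x\in J_k\text{ and }\pi_{ik}>0,
\]
and $\gamma^{\rm E}_i(x)=0$ otherwise.

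\paragraph{Late windows.} For $n\ge n_i$, let $M_i(n)=m\sum_{n_i<n'\le n}n'f_i(n')$. Since $S_i(n_i+1)<1/m$,
\[
M_i(n)\le m\sum_{s=1}^n S_i(\max\{s,n_i+1\})\le\sum_{s=1}^n\min\{1,mS_i(s)\}=I_i(n).
\]
For $n>n_i$ with $f_i(n)>0$, define the window
\[
T_{in}=\{x\in(0,n]: M_i(n-1)<C\cdot I_i(x)\le M_i(n)\}.
\]
For each $i$ these are disjoint intervals, and $T_{in}\subseteq(0,\sigma_i(n)]$ because $M_i(n)\le I_i(n)$. Let $w_i(x)=\min\{1,1/(mS_i(x))\}$. Then $S_iw_i=I_i'/m$ almost everywhere on $(0,n]$, so
\begin{equation}\label{eq:window}
\int_{T_{in}}S_i(x)w_i(x)\,dx=\frac{M_i(n)-M_i(n-1)}{mC}=\frac{nf_i(n)}{C}.
\end{equation}
Define $\gamma_i^{\rm L}(x)=w_i(x)/(4n)$ for $x\in T_{in}$, and $\gamma_i^{\rm L}(x)=0$ outside these windows.

The \emph{cap} of item $i$ at time $t$ is
\[
c_i(t)=\int_{t-1}^t\big(\gamma_i^{\rm E}(x)+\gamma_i^{\rm L}(x)\big)\,dx .
\]

\begin{lemma}\label{lem:budget}
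For every item $i$, we have $\sum_{t\ge1}c_i(t)\le1/4$.
\end{lemma}
\begin{proof}
If $x\in J_k$ and $n>2^{k-1}$, then $S_i(x)\ge S_i(n/C)$. Writing $\pi_{ik}$ as a sum of terms $f_i(n)$ gives
\[
\int\gamma_i^{\rm E}\le\frac1{4C}\sum_{n\le n_i}\frac{f_i(n)}{S_i(n/C)}.
\]
On $T_{in}$ we have $S_i(x)\ge S_i(\sigma_i(n))$, so~\eqref{eq:window} gives
\[
\int_{T_{in}}\gamma_i^{\rm L}\le\frac{1}{4n\,S_i(\sigma_i(n))}\int_{T_{in}}S_iw_i=\frac{f_i(n)}{4C\,S_i(\sigma_i(n))}.
\]
Add these bounds and apply~\eqref{eq:K}.
\end{proof}

\subsection{The {\sc CappedPricing} Algorithm}\label{sec:alg}
\noindent A \emph{rule} for a set $A$ of items maps each valuation $v$ to a random bundle $B\subseteq A$. It is \emph{feasible at time $t$} if $\Pr[i\in B]\le c_i(t)$ for all $i\in A$, where the probability is over $v\sim V$ and the rule's randomness. Let $\Psi_t(A)$ be the maximum of $\E[v(B)]$ over feasible rules. This is a finite linear program, and its dual is
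\begin{equation}\label{eq:dual}
\Psi_t(A)=\min_{p\ge0}\ \sum_{i\in A}c_i(t)p_i+u(p,A),\qquad
u(p,A)=\E_{v\sim V}\Big[\max_{B\subseteq A}\Big(v(B)-\sum_{i\in B}p_i\Big)\Big].
\end{equation}
By complementary slackness, an optimal rule always picks a bundle of maximum utility at the optimal prices. So Algorithm~\ref{alg} is an item pricing policy.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\For{$t=1,2,\ldots$}{
$U_t\gets$ the set of present, unsold items\;
Compute an optimal rule and optimal dual prices for $\Psi_t(U_t)$\;
Post these prices, and break the ties of buyer $t$ according to the rule\;
}
\caption{\textsc{CappedPricing}}\label{alg}
\end{algorithm}

Our relaxation ignores the fact that sold items are gone:
\[
\Rel=\sum_{t\ge1}\E\big[\Psi_t(A_t)\big].
\]

\begin{lemma}\label{lem:alg}
For XOS buyers, \textsc{CappedPricing} has $\Alg\ge\frac34\Rel$.
\end{lemma}
\begin{proof}
Condition on all horizons. Given the history before time $s$, buyer $s$ takes item $i$ with probability at most $c_i(s)$. By Lemma~\ref{lem:budget}, every $i\in A_t$ therefore belongs to $U_t$ with probability at least $3/4$.

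Given the history before time $t$, the expected welfare from buyer $t$ is $\Psi_t(U_t)$. Draw $(v,B)$ from an optimal rule for $\Psi_t(A_t)$, independently of $U_t$. Since $v$ is XOS, there is a nonnegative additive function $b\le v$ with $b(B)=v(B)$. For each value of $U_t$, returning $B\cap U_t$ is a feasible rule for $U_t$. Hence
\[
\E[\Psi_t(U_t)]\ge\E\Big[\sum_{i\in B}b_i\,\ind\{i\in U_t\}\Big]\ge\frac34\,\E[v(B)]=\frac34\Psi_t(A_t).
\]
Sum over $t$ and average over the horizons.
\end{proof}

\subsection{Upper Bound on Prophet's Welfare}
\noindent Let $\opt(D,n)$ be the largest welfare obtainable by allocating the items in $D$ to the first $n$ buyers, ignoring departures. Let $g_i(n)=\E[\max_{t\le n}v_t(\{i\})]$. Define
\[
\Early=\sum_{k\ge0}\E\big[\opt(D_k,2^k)\big],\qquad
\Late=\sum_{i}\sum_{n>n_i}f_i(n)g_i(n).
\]

\begin{lemma}\label{lem:split}
For subadditive buyers, $\Pro\le\Early+\Late$.
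\end{lemma}
\begin{proof}
Let $B_t$ be the prophet's bundle for buyer $t$. By subadditivity, $v_t(B_t)$ is at most $\sum_kv_t(B_t\cap D_k)$ plus the sum of $v_t(\{i\})$ over late items $i\in B_t$. The sets $B_t\cap D_k$ are disjoint, and they are empty for $t>2^k$. A late item $i$ contributes at most $\max_{t\le h_i}v_t(\{i\})$. Take expectations.
\end{proof}

\subsection{Approximating {\sc ProEarly}}
\begin{lemma}\label{lem:early}
$\Early\le4C\cdot\Rel$.
\end{lemma}
\begin{proof}
Let $p(t)$ be a minimizer in~\eqref{eq:dual} for the set $A_t$, chosen as a function of $t$ and $A_t$. Put $p_i(t)=0$ for $i\notin A_t$. Then
\begin{equation}\label{eq:rel}
\Rel=\sum_t\sum_ic_i(t)\,\E[p_i(t)]+\sum_t\E\big[u(p(t),A_t)\big].
\end{equation}
For $i\in D_k$, define the average price
\[
P_i=\frac{4C}{2^k}\int_{J_k}p_i(\lceil x\rceil)\,dx,
\]
and let $P_i=0$ for late items. The vector $P$ depends only on the horizons. The welfare of an allocation is the total price of the allocated items plus the buyers' utilities. Therefore
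\begin{equation}\label{eq:earlysplit}
\Early\le\sum_i\E[P_i]+\sum_k2^k\,\E\big[u(P,D_k)\big].
\end{equation}

We first bound the prices. Let $x\in J_k$ and $t=\lceil x\rceil$, and suppose $\pi_{ik}>0$. The event $i\in D_k$ implies $i\in A_t$. By independence of the horizons, $\Pr[i\in D_k\mid A_t]=\pi_{ik}/S_i(x)$ whenever $i\in A_t$. As $p_i(t)$ is a function of $A_t$ that vanishes unless $i\in A_t$,
\[
\E\big[p_i(t)\ind\{i\in D_k\}\big]=\frac{\pi_{ik}}{S_i(x)}\,\E[p_i(t)].
\]
Integrating over $x$ and summing over $k$,
\begin{equation}\label{eq:price}
\E[P_i]=4C\int\gamma_i^{\rm E}(x)\,\E\big[p_i(\lceil x\rceil)\big]\,dx\le4C\sum_tc_i(t)\,\E[p_i(t)].
\end{equation}

Next we bound the utilities. The function $u(p,A)$ is convex in $p$ and monotone in $A$, and $D_k\subseteq A_{\lceil x\rceil}$ for $x\in J_k$. By Jensen's inequality,
\[
2^k\,u(P,D_k)\le4C\int_{J_k}u\big(p(\lceil x\rceil),A_{\lceil x\rceil}\big)\,dx .
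\]
The windows are disjoint, so the sum of these terms over $k$ is at most $4C\sum_tu(p(t),A_t)$. Substitute both bounds in~\eqref{eq:earlysplit} and compare with~\eqref{eq:rel}.
\end{proof}

\subsection{Approximating {\sc ProLate}}
\begin{lemma}\label{lem:late}
$\Late\le8C\cdot\Rel$.
\end{lemma}
\begin{proof}
We exhibit a feasible rule for $A_t$. Write $w_j=w_j(t)$, and select at most one item, choosing $i\in A_t$ with probability
\[
\frac{w_i}{4\big(1+\sum_{j\in A_t\setminus\{i\}}w_j\big)}.
\]
These probabilities sum to at most $1/4$, because $w_i\le1$. Independently draw $x$ uniformly from $(t-1,t]$. If item $i$ is selected and $x\in T_{in}$, draw $n-1$ fresh valuations. Give the buyer $\{i\}$ if her value for $i$ is the largest of the $n$ values, breaking ties uniformly. In all other cases give her nothing.

Conditional on the selection of $i$ and on $x\in T_{in}$, symmetry shows that the buyer receives $i$ with probability $1/n$ and obtains expected value $g_i(n)/n$. So she receives $i$ with probability at most $\int_{t-1}^t\gamma_i^{\rm L}\le c_i(t)$, and the rule is feasible.

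The sum $\sum_{j\in A_t\setminus\{i\}}w_j$ is independent of $h_i$. Its mean is at most $\sum_jS_j(t)w_j\le1$. By Jensen's inequality, item $i$ is present and selected with probability at least $S_i(t)w_i/8$. Summing over $t$ and using~\eqref{eq:window},
\[
\Rel\ge\sum_i\sum_{n>n_i:\,f_i(n)>0}\frac{g_i(n)}{8n}\int_{T_{in}}S_i(x)w_i(x)\,dx=\frac{\Late}{8C}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=\max_i\kappa_m(H_i)$. Lemmas~\ref{lem:split}, \ref{lem:early} and~\ref{lem:late} give $\Pro\le12C\cdot\Rel$. Lemma~\ref{lem:alg} then gives $\Pro\le16C\cdot\Alg$.

For the second bound, take $C=\max_i\kappa_\infty(H_i)$ and set $n_i=\infty$, so that every item is early. Lemma~\ref{lem:budget} now follows from $\E[1/S_i(h_i/C)]\le C$, and $\Late=0$. Hence $\Pro\le4C\cdot\Rel\le\frac{16}3C\cdot\Alg$.
\end{proof}

\section{Prophet Inequality for Items that Arrive over Time}
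\noindent With release times, windows of different scales may overlap, so we can no longer add up utilities window by window. For unit-demand buyers we replace this step with the covering argument behind the Hardy--Littlewood maximal inequality.

\begin{proof}[Proof of Theorem~\ref{thm:release}]
Condition on the release times. Take $n_i=\infty$ and start the schedule of each item at its release:
\[
c_i(t)=\int_{t-1}^t\gamma_i^{\rm E}(x-a_i)\,dx .
\]
Run \textsc{CappedPricing} with these caps. Lemmas~\ref{lem:budget} and~\ref{lem:alg} hold with the same proofs, so it suffices to show $\Pro\le16C\cdot\Rel$.

Define $p(t)$ as in Lemma~\ref{lem:early}. For $i\in D_k$, let $P_i$ be \emph{twice} the average of $p_i(\lceil x\rceil)$ over the window $a_i+J_k$. The calculation leading to~\eqref{eq:price} gives
\[
\E[P_i]\le8C\sum_tc_i(t)\,\E[p_i(t)].
\]
Also, $\Pro\le\sum_i\E[P_i]+\sum_t\E[u(P,A_t)]$. By~\eqref{eq:rel}, it remains to prove that for every realization of the horizons,
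\begin{equation}\label{eq:max}
\sum_tu(P,A_t)\le16C\sum_tu(p(t),A_t).
\end{equation}

Fix a unit-demand valuation $v$. For $x>0$ and $t=\lceil x\rceil$, let
\[
\varphi(x)=\max_{i\in A_t}\big(v(\{i\})-p_i(t)\big)^+,\qquad
\psi(x)=\max_{i\in A_t}\big(v(\{i\})-P_i\big)^+,
\]
where an empty maximum is $0$. Fix $y>0$ and let $G=\{x:\varphi(x)>y\}$. For $i\in D_k$, the interval $L_i=(a_i,a_i+2^k]$ contains both the lifetime of $i$ and its window. Thus $\{x:\psi(x)>y\}$ is covered by the intervals $L_i$ with $v(\{i\})-P_i>y$.

Consider such an item $i$. It is present throughout its window. By Markov's inequality, $p_i(\lceil x\rceil)\le P_i$ on at least half of the window, and those points lie in $G$. Hence $|G\cap L_i|\ge|L_i|/(8C)$.

Choose a minimal subfamily of these intervals with the same union. No point lies in three of them, since among three intervals with a common point, one is covered by the other two. It follows that
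\[
|\{x:\psi(x)>y\}|\le16C\,|G|.
\]
Integrating over $y$ gives $\int\psi\le16C\int\varphi$. Averaging over $v\sim V$ gives~\eqref{eq:max}. The bound $\kappa_\infty\le2$ for MHR horizons is proved in Appendix~\ref{app:cor}.
\end{proof}

\section{Prophet Inequality for Subadditive Buyers}
\noindent Lemma~\ref{lem:alg} needs XOS valuations. For subadditive buyers we instead reserve each item for one block of time, in the spirit of the simulated departures of~\cite{ABGMW}. Within a block we use the theorem of Correa and Cristi~\cite{CC}: for items that never depart and finitely many buyers with independent monotone subadditive valuations from known distributions, there is a $(6+\varepsilon)$-competitive online policy for every $\varepsilon>0$. We take $\varepsilon=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $C$ be a power of two with $\kappa_m(H)\le C<2\kappa_m(H)$. Drop the item index from $S_i$ and $\pi_{ik}$, and write $W_k=\E[\opt(D_k,2^k)]$. By Lemma~\ref{lem:split}, $\Pro\le\Late+\sum_kW_k$. We give three policies.

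The first runs \textsc{CappedPricing} on the unit-demand valuations $v'(B)=\max_{i\in B}v(\{i\})$. We have $v'\le v$, and $\Late$ depends only on the values of single items. By Lemmas~\ref{lem:alg} and~\ref{lem:late}, this policy earns at least $\frac3{32C}\Late$.

The second gives all items to the first buyer. Since $W_k\le2^k\E[v([m])]$, it earns at least $\frac1{4C}\sum_{2^k\le2C}W_k$.

The third handles the scales with $2^k\ge4C$ and $\pi_k>0$. For these, $J_k$ has integer endpoints and contains $2^k/(4C)$ buyers. Divide these buyers into \emph{blocks} according to the value of $\lfloor\log_2(1/S(t))\rfloor$. Each item independently reserves at most one block. It reserves the block of $J_k$ that starts at time $s$ with probability $\pi_k/(3C\,S(s))$.

We check that these probabilities sum to at most $1$. Let $z=1/S(2^{k-1}/C)$. The last block of $J_k$ has $1/S(s)\le z$. The other blocks lie in distinct lower dyadic ranges, so their values $1/S(s)$ sum to at most $2z$. The total probability is therefore at most
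\[
\frac1C\sum_k\frac{\pi_k}{S(2^{k-1}/C)}\le\frac{K_m(C)}{C}\le1 .
\]

Consider a block of $\ell$ buyers in $J_k$ that starts at time $s$. Let $R$ be the set of items that reserved it and are present at time $s$. Run the Correa--Cristi policy on $R$ and these buyers as if no item departed. Give each buyer those items of her bundle that are still present.

The set $R$ contains each item independently with probability $\pi_k/(3C)$. So it is distributed as one part of a uniformly random partition of $D_k$ into $3C$ parts. Subadditivity and the symmetry of the buyers give
\[
\E[\opt(R,\ell)]\ge\frac{\ell}{2^k}\,\E[\opt(R,2^k)]\ge\frac{\ell}{2^k}\cdot\frac{W_k}{3C}.
\]
Given $R$ and the simulated run, each allocated item is still present with probability at least $1/2$, independently of the others. A uniformly random subset of a bundle has at least half its value in expectation, because the subset and its complement have the same distribution. By monotonicity, departures cost at most a factor of $2$.

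Summing over blocks, the third policy earns at least $\sum_{2^k\ge4C}W_k/(2\cdot7\cdot3C\cdot4C)$. The best of the three policies is therefore $O(C^2)$-competitive.
\end{proof}

\section{Lower Bounds (Proofs of Theorems~\ref{thm:lb} and~\ref{thm:lbrelease})}
\noindent Both proofs use the following bound on the cost of a sale. The \emph{age} of item $i$ at time $t$ is $t-a_i$, where $a_i=0$ if there are no release times.

\begin{lemma}\label{lem:stock}
Consider any online policy, possibly one that knows all valuations. Let $\tau_i$ be the age at which it sells item $i$. Then $\E[\ind\{i\text{ is sold}\}/S_i(\tau_i)]\le1$.
\end{lemma}
\begin{proof}
Condition on the valuations, the policy's randomness and all other horizons. Let $\tau$ be the age at which the policy would sell $i$ if $i$ never departed. If there is no such age, $i$ is never sold. Otherwise $i$ is sold exactly when $h_i\ge\tau$, and then $\tau_i=\tau$. This event has probability $S_i(\tau)$.
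\end{proof}

\subsection{Lower Bound for Every Horizon Distribution}
\noindent Fix $1\le C<\kappa_m(H)$, so that $K_m(C)>C$. For integers $t$ with $S(t)>0$, let $p(t)=1/S(\sigma_C(t))$. This function is nondecreasing. By monotone convergence, there is an $n$ with $S(n)>0$ and
\[
K:=\E\big[p(\min\{h,n\})\big]>C .
\]
Put $p(0)=0$ and $\delta_t=p(t)-p(t-1)$. Then $K=\sum_{t\le n}\delta_tS(t)$.

The ratio $S(t)/I(t)$ is nonincreasing and equals $1$ at $t=1$. So there is a random variable $Y\in\{1,\ldots,n\}$ with
\[
\Pr[Y\ge t]=S(t)/I(t)\qquad(1\le t\le n).
\]
Each buyer has $m$ independent \emph{units} of demand. Each unit draws its own copy of $Y$ and has value $p(Y)$. The buyer values any $j$ items at the sum of her $j$ largest unit values. This valuation is submodular, and hence XOS.

\begin{lemma}\label{lem:lbpro}
$\Pro\ge mK/4$.
\end{lemma}
\begin{proof}
The prophet finds a maximum-weight matching between units and items. The sets of units that can be matched form a transversal matroid, so the greedy algorithm is optimal. Its value is $\sum_t\delta_tr_t$, where $r_t$ is the largest number of units with $Y\ge t$ that can be matched. Fix $t\le n$ and put $a=mS(t)$. It suffices to show $\E[r_t]\ge a/4$.

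Suppose first that $a\ge1$, so that $I(t)=t$. Let $Z$ count the units with $Y\ge t$ among the first $t$ buyers, and let $Z'$ count the items with $h_i\ge t$. Then $r_t\ge\min\{Z,Z'\}$. The two variables are independent binomials with mean $a$ and variance at most $a$. Therefore
\[
\E[r_t]\ge a-\tfrac12\E|Z-Z'|\ge a-\tfrac12\sqrt{2a}\ge a/4 .
\]

Now suppose that $a<1$. Let $N=\min\{t,\max_ih_i\}$. Then
\[
\E[N]=\sum_{s\le t}\big(1-(1-S(s))^m\big)\ge(1-1/e)\,I(t).
\]
We have $r_t\ge1$ if one of the first $N$ buyers has a unit with $Y\ge t$. Given $N$, this has probability at least $1-e^{-aN/I(t)}$. Since $I(t)\ge ta$, we have $aN/I(t)\le1$. Using $1-e^{-z}\ge(1-1/e)z$ on $[0,1]$, we get $\E[r_t]\ge(1-1/e)^2a\ge a/4$.
\end{proof}

\begin{lemma}\label{lem:lbalg}
Every online policy has $\Alg\le m+mK/C$, even if it knows all valuations.
\end{lemma}
\begin{proof}
Assign the items that a buyer receives to her largest units. A unit served at time $s$ has value
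\[
p(Y)\le\frac1{S(s)}+\Big(p(Y)-\frac1{S(s)}\Big)^+ .
\]
By Lemma~\ref{lem:stock}, the first terms contribute at most $m$ in expectation. For the second terms, count all $m$ units of buyer $s$ whenever $A_s\neq\varnothing$. This event has probability at most $\min\{1,mS(s)\}$ and is independent of the units. Also,
\[
\Big(p(Y)-\frac1{S(s)}\Big)^+\le\sum_{t\le Y}\delta_t\,\ind\{p(t)>1/S(s)\},
\]
and $p(t)>1/S(s)$ implies $s<\sigma_C(t)$. The second terms thus contribute at most
\[
m\sum_{t\le n}\delta_t\frac{S(t)}{I(t)}\sum_{1\le s<\sigma_C(t)}\min\{1,mS(s)\}
\le m\sum_{t\le n}\delta_t\frac{S(t)}{I(t)}\,I(\sigma_C(t))=\frac{mK}{C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Since $K>C$, Lemmas~\ref{lem:lbpro} and~\ref{lem:lbalg} give $\Alg\le2mK/C\le(8/C)\cdot\Pro$.

For the last statement, replace each buyer by $m$ consecutive unit-demand buyers, one for each unit, and multiply every horizon by $m$. The prophet's welfare is unchanged. A policy for the new instance yields a policy for the old one with at least the same welfare. The new survival function is $S(x/m)$ and the new clock is $mI(x/m)$, so $K_m$ and $\kappa_m$ are unchanged.
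\end{proof}

\subsection{Lower Bound for XOS Buyers with Release Times}
\noindent Alijani et al.~\cite{ABGMW} observed that a geometric horizon is hard when values double as the survival probability halves. Their example needs non-identical buyers. We reproduce it with identical buyers by running it at many time scales at once. A buyer can escape it at only one scale.

\begin{proof}[Proof of Theorem~\ref{thm:lbrelease}]
Fix an integer $L\ge2$ and number the buyers from $0$. For $0\le t<L^L$, let $t_j$ be the $j$-th digit of $t$ in base $L$, for $j=0,\ldots,L-1$.

For each \emph{scale} $j$, divide the times $0,\ldots,L^L-1$ into consecutive periods of length $L^{j+1}$. At the start of each period, release a \emph{cohort} of $4\cdot2^LL^j$ items. Each of them is present $y$ steps after the first step of the period with probability $2^{-y/L^j}$. Let $Q_j(t)$ be the cohort of the scale-$j$ period containing $t$. The number of items is $m=4(2L)^L$, so $L=\Theta(\log m/\log\log m)$.

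Every buyer has the valuation
\[
v(B)=\max_{0\le\tau<L^L}\ \sum_{j=0}^{L-1}2^{\tau_j-L}\min\big\{|B\cap Q_j(\tau)|,\ 2^{L-\tau_j}\big\}.
\]
This is a maximum of submodular functions, so it is XOS. Each term of the sum is at most $1$.

\emph{The prophet.} For each $t<L^L$ and each $j$, give buyer $t$ up to $r=2^{L-t_j}$ items of $Q_j(t)$ whose last step is $t$. These bundles are disjoint. Time $t$ is fewer than $(t_j+1)L^j$ steps into its period, and $1-2^{-1/L^j}\ge1/(2L^j)$. So each item of $Q_j(t)$ has last step $t$ with probability at least $2^{-t_j-2}/L^j$. The number of such items therefore stochastically dominates a binomial $Z$ with mean $r$, and
\[
\E[\min\{Z,r\}]=r-\tfrac12\E|Z-r|\ge r-\tfrac12\sqrt r\ge r/2 .
\]
With $\tau=t$, each of the $L$ terms has expectation at least $1/2$. Hence $\Pro\ge L^{L+1}/2$.

\emph{The policy.} Suppose buyer $t$ receives $B$, and let $\tau$ attain the maximum in $v(B)$. Call term $j$ \emph{premature} if $\lfloor t/L^j\rfloor<\lfloor\tau/L^j\rfloor$. A nonzero term requires that $Q_j(\tau)$ has been released, that is, $\lfloor t/L^{j+1}\rfloor\ge\lfloor\tau/L^{j+1}\rfloor$. Both conditions hold only if $t<\tau$ and $j$ is the most significant digit in which $t$ and $\tau$ differ. So premature terms contribute at most $1$ for each buyer $t<L^L$, and nothing for later buyers.

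If term $j$ is not premature, then $t$ is $y\ge\tau_jL^j$ steps after the start of the period of $Q_j(\tau)$. Each sold item of this cohort contributes at most $2^{\tau_j-L}\le2^{-L}\cdot2^{y/L^j}$. This is $2^{-L}$ divided by its probability of being present. By Lemma~\ref{lem:stock}, these terms contribute at most $2^{-L}m=4L^L$ in expectation.

Thus $\Alg\le5L^L$, and $\Pro\ge\frac L{10}\cdot\Alg$.
\end{proof}

\section{Conclusions}
\noindent For i.i.d.\ XOS buyers, the cost of uncertain supply is determined up to a constant by the speed-up $\kappa_m$, and item prices attain it. If items also arrive over time, MHR horizons still admit a constant ratio for unit-demand buyers, but not for XOS buyers.

Several questions remain. We have not found the exact constant for MHR horizons; it lies between the lower bound $2$ of~\cite{ABGMW} and our $32/3$. For subadditive buyers, our upper bound is quadratic in $\kappa_m$ and requires a common horizon distribution, and we do not know whether either restriction is necessary. Finally, our decomposition of the prophet uses subadditivity, so it does not cover the valuations with bounded complements studied in~\cite{DFKL}.

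\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
\noindent The point $\sigma_C(n)$ is continuous and decreasing in $C$. So $K_m$ is nonincreasing, and $K_m(C)\le C$ for all $C>\kappa_m$. The function $S$ is left-continuous, so monotone convergence gives $K_m(C)\uparrow K_m(\kappa_m)$ as $C\downarrow\kappa_m$. The inequality therefore also holds at $C=\kappa_m$.

The clock is concave with $I(0)=0$, so $I(n/C)\ge I(n)/C$ and $\sigma_C(n)\le n/C$. Hence $K_m\le K_\infty$ and $\kappa_m\le\kappa_\infty$. Conversely, suppose $\kappa_m\le C$ for all finite $m$. For each $n$ with $S(n)>0$, we have $\sigma_C(n)=n/C$ once $m\ge1/S(n)$. Fatou's lemma gives $K_\infty(C)\le\liminf_mK_m(C)\le C$, and so $\kappa_\infty\le C$. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}
\paragraph{(a)} For an MHR distribution, $S(n)=\prod_{s=1}^{n-1}(1-f(s)/S(s))$ is a product of $n-1$ nonincreasing factors in $[0,1]$. The value $S(n/2)$ is the product of the first $\lceil n/2\rceil-1\le(n-1)/2$ of them. Hence $S(n/2)\ge\sqrt{S(n)}$, and
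\[
K_\infty(2)\le\sum_{n:\,S(n)>0}\frac{S(n)-S(n+1)}{\sqrt{S(n)}}\le\int_0^1\frac{dy}{\sqrt y}=2 .
\]
So $\kappa_\infty\le2$, and the second bound of Theorem~\ref{thm:main} applies.

\paragraph{(b)} By Theorems~\ref{thm:main} and~\ref{thm:lb} and Lemma~\ref{lem:basic}, a ratio independent of $m$ is possible exactly when $\kappa_\infty<\infty$. As $K_\infty$ is nonincreasing, this is equivalent to $K_\infty(C)<\infty$ for some $C$.

For the examples, grouping horizons by scale gives
\[
K_\infty(4)\le\sum_{k\ge0}\frac{S(2^{k-1})}{S(2^{k-2})}.
\]
For lognormal and Weibull horizons, $S(2x)/S(x)=O(x^{-c})$ for some $c>0$, so the sum converges.

\paragraph{(c)} We have $I(x)\le N$ for all $x$. Let $C\ge2$ be the least integer with $C^C\ge N$; then $C=O(\log N/\log\log N)$. Partition the support into $C$ groups: the horizons $t$ with $I(t)\le C$, and for $j=1,\ldots,C-1$ those with $C^j<I(t)\le C^{j+1}$.

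In the first group $\sigma_C(t)\le1$, so $S(\sigma_C(t))=1$. In any other nonempty group, let $t_0$ be the smallest member. Then $I(\sigma_C(t))\le C^j<I(t_0)$, so $S(\sigma_C(t))\ge S(t_0)$, which is at least the probability of the group. Each group thus contributes at most $1$ to $K_m(C)$, and $\kappa_m\le C$.

\paragraph{(d)} All constants here depend only on $\beta$. Let $m\ge2$, $n^*=\lfloor m^{1/\beta}\rfloor$ and $b=1+2^\beta/(\beta-1)$. Then $I(x)=x$ for $x\le n^*$, and for all $x$,
\[
I(x)\le n^*+m\sum_{t>n^*}t^{-\beta}\le bn^*.
\]
Hence $I(t)=\Theta(\min\{t,n^*\})$, and $\sigma_C(t)=I(t)/C$ whenever $C\ge b$. For such $C$,
\[
K_m(C)=\E\big[\lceil I(h)/C\rceil^\beta\big]=\Theta\Big(1+C^{-\beta}\,\E\big[\min\{h,n^*\}^\beta\big]\Big)=\Theta\big(1+C^{-\beta}\log m\big).
\]
It follows that $\kappa_m=\Theta\big((\log m)^{1/(1+\beta)}\big)$ as $m\to\infty$. Theorems~\ref{thm:main} and~\ref{thm:lb} complete the proof. \qed

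\end{document}
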